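\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Conjugacy in non-fgc Lie tori]{An elementary proof of conjugacy of
Cartan subalgebras in non-fgc Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the conjugacy theorem of Chernousov,
Neher and Pianzola for the Lie tori $\lsl_\ell(Q)$, where $Q$ is a quantum
torus. The proof uses neither group schemes nor reduction to positive
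characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

A Cartan subalgebra is part of the data defining an extended affine Lie
algebra, and also of the data defining the Lie torus from which that algebra
is built. To know that the resulting root systems are intrinsic, one wants any
two such Cartan subalgebras to be conjugate. The models are the theorem of
Chevalley in finite dimension and that of Peterson and Kac \cite{PK} for
Kac-Moody algebras. For Lie tori that are finitely generated over their
centroid (fgc for short) conjugacy was proved in \cite{CGP}, and it was lifted
to the corresponding extended affine Lie algebras in \cite{CNPY}. The other
centreless Lie tori have the form
\[
  \lsl_\ell(Q)=[\Mat_\ell(Q),\Mat_\ell(Q)],\qquad \ell\ge 2,
\]
for a quantum torus $Q$. Their given Cartan subalgebra is
\[
  \h=\Big\{\sum_{i=1}^{\ell}s_iE_{ii} : s_i\in k,\ \sum_{i=1}^{\ell}s_i=0\Big\},
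\]
where $k$ is the base field, of characteristic $0$. This case was settled by
Chernousov, Neher and Pianzola \cite{CNP}. Our purpose is to give a simpler
proof of their theorem, in the following form.

\bigskip
{\bf Main Theorem.} {\it Let $Q$ and $Q'$ be quantum tori over $k$, let
$\ell,\ell'\ge2$, and let $\h\subset\lsl_\ell(Q)$ and
$\h'\subset\lsl_{\ell'}(Q')$ be the given Cartan subalgebras. If
$f\colon\lsl_{\ell'}(Q')\to\lsl_\ell(Q)$ is an isomorphism of Lie
$k$-algebras, then $\ell=\ell'$ and
\[
   f(\h')=g\,\h\,g^{-1}\quad\text{for some } g\in\GL_\ell(Q).
\]
In particular, an automorphism of\/ $\lsl_\ell(Q)$ maps $\h$ onto $f(\h')$.}
\bigskip

The quantum tori may be fgc or not. Conjugacy under $\GL_\ell(Q)$ is the
sharper conclusion reached in \cite[\S7]{CNP}, and is the one used in
\cite{CNP2} to pass to extended affine Lie algebras.

The proof in \cite{CNP} first treats fgc quantum tori in suitable
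characteristics, using automorphism group schemes, Azumaya algebras and
non-abelian cohomology. It then specializes to finite fields three times: to
show that $\ell=\ell'$, to extend $f$ to the matrix algebras, and to show that
certain projective $Q$-modules are cyclic. We replace all of this by two direct
arguments, which exploit the fact that a quantum torus is spanned by its units.
Put $A=\Mat_\ell(Q)$.

(i) A computation with $\lsl_2$-triples shows that $f(\h')$ is spanned by
differences of commuting idempotents $e\in A$ for which $eAe$ is spanned by its
units and has no non-zero element of square zero.

(ii) For any such $e$ the module $eQ^\ell$ is free of rank one. The main point
is that an automorphism of a right ideal of $Q$ merely translates the smallest
box containing the support of an element.

\noindent Generators of these modules form the columns of $g$. There is no
need to extend $f$ to the matrix algebras. Beyond linear algebra and the
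monomial basis of $Q$, we use only unique factorization in commutative Laurent
polynomial rings.

Several ideas have earlier sources. The reduction of conjugacy to the cyclicity
of the modules $eQ^\ell$, and the use of an element of minimal degree, come
from \cite[\S\S2, 6, 7]{CNP}. Step (i) uses the classical passage from Lie
isomorphisms to Jordan isomorphisms; for Lie tori compare Allison
\cite[\S11]{Al}. The closest precedent for (ii) is due to Berest, Ramadoss and
Tang \cite[\S3]{BRT}, who treat the complex quantum torus in two variables with
parameter not a root of unity. They show that the automorphisms of a suitably
normalized fractional ideal are monomials, and then, by a Calogero-Moser
classification of ideals, that a non-cyclic right ideal has only scalar
automorphisms. Lemma~\ref{eigen} is an analogue of their first statement for
all quantum tori. Related results on Morita equivalences of special classes of
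quantum tori are due to Artamonov \cite{Ar} and, by reduction modulo primes, to
Tikaradze \cite[\S6]{Ti}. None of these results is used below.

\bigskip
{\em Notation.} Algebras and linear spans are taken over $k$. The $E_{ij}$ are
the matrix units. We view $Q^\ell$ as the right $Q$-module of columns, with
$\Mat_\ell(Q)$ acting on the left.

\bigskip
{\em Structure of the paper.} Section~\ref{sec:tori} recalls standard facts on
quantum tori, with proofs. Section~\ref{sec:free} carries out (ii).
Section~\ref{sec:proof} carries out (i) and deduces the Main Theorem.

\section{Some facts on quantum tori}\label{sec:tori}

\subsection{Monomials and degrees}\label{deg}
A {\em quantum torus\/} is an associative unital algebra $Q$ with generators
$x_1^{\pm1},\dots,x_n^{\pm1}$ and relations $x_ix_j=q_{ij}x_jx_i$, where
$q_{ij}\in k^\times$ and $q_{ii}=q_{ij}q_{ji}=1$. Put $\La=\ZZ^n$. The
{\em monomials\/} $x^\la=x_1^{\la_1}\cdots x_n^{\la_n}$, $\la\in\La$, are
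units, form a basis of $Q$, and satisfy $x^\la x^\mu\in k^\times x^{\la+\mu}$.

For $0\ne a\in Q$ let $\supp(a)\subset\La$ be the set of exponents occurring in
$a$. We attach to $a$ three elements of $\La$: the {\em degree\/} $\deg(a)$,
which is the lexicographically largest element of $\supp(a)$, and the
coordinatewise minimum $\min(a)$ and maximum $\max(a)$ of $\supp(a)$. Thus
\begin{equation}\label{sandwich}
   \min(a)\le\deg(a)\le\max(a)\quad\text{in each coordinate.}
\end{equation}
For any translation-invariant total order on $\La$, the leading term of a
product is the product of the leading terms. Hence $Q$ is a domain. Using the
lexicographic orders which compare a chosen coordinate first, and their
opposites, we also get
\begin{equation}\label{additive}
  \delta(ab)=\delta(a)+\delta(b)\quad\text{for $a,b\ne0$ and }
  \delta\in\{\min,\deg,\max\}.
\end{equation}
We write $Q_N$ for the span of the $x^\la$ with $\la\in[-N,N]^n$.

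\begin{lemma}\label{rank}
Any $r+1$ elements of the right $Q$-module $Q^r$ are linearly dependent. In
particular, for non-zero $a,b\in Q$ there are non-zero $s,t\in Q$ with $as=bt$.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_r\in Q^r$ have their entries in $Q_c$. The $k$-linear map
$(Q_N)^{r+1}\to(Q_{N+c})^r$, $(a_i)\mapsto\sum_i v_ia_i$, has a non-zero kernel
for large $N$, because then $(r+1)(2N+1)^n>r(2N+2c+1)^n$. The second claim is
the case $r=1$, since $Q$ is a domain.
\end{proof}

\subsection{The centre}\label{centre}
We have $x^\mu x^\la(x^\mu)^{-1}=\chi_\la(\mu)x^\la$, where
$\la\mapsto\chi_\la$ is a homomorphism $\La\to\Hom(\La,k^\times)$. Let $\Xi$ be
its kernel. The centre $Z$ of $Q$ is spanned by the $x^\xi$ with $\xi\in\Xi$.
It is the Laurent polynomial ring in the monomials corresponding to a basis of
$\Xi$, hence a unique factorization domain. Letting $\la$ run through fixed
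representatives of $\La/\Xi$, we have
\[
   Q=\textstyle\bigoplus_\la Zx^\la .
\]
We call the coefficients of $a\in Q$ in this $Z$-basis its
{\em $Z$-coordinates}. The summands $Zx^\la$ are the joint eigenspaces for
conjugation by the monomials. A two-sided ideal is stable under these
conjugations, so it is the sum of its intersections with the $Zx^\la$. Since
$x^\la$ is a unit, {\em a two-sided ideal of $Q$ contains the $Z$-coordinates
of all its elements}.

\section{A freeness criterion}\label{sec:free}

\begin{lemma}\label{eigen}
Every non-zero right ideal $J$ of $Q$ contains an element $p\ne0$ with the
following property: for each automorphism $y$ of the right $Q$-module $J$ there
are $c\in k^\times$ and $\mu\in\La$ with $y(p)=c\,px^\mu$.
\end{lemma}

\begin{proof}
Fix $N$ with $J\cap Q_N\ne0$. The non-zero elements of $J\cap Q_N$ have only
finitely many degrees. Let $p$ be one whose degree is lexicographically
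smallest.

Let $y$ be an automorphism of $J$. For $\delta\in\{\min,\deg,\max\}$ put
$\mu_\delta=\delta(y(p))-\delta(p)$. Given $0\ne a\in J$, choose $s,t\ne0$ with
$as=pt$ (Lemma~\ref{rank}). Then also $y(a)s=y(p)t$, and applying
\eqref{additive} to these two equations gives
\[
   \delta(y(a))=\delta(a)+\mu_\delta .
\]
It follows that $\delta(y^r(p))=\delta(p)+r\mu_\delta$ for all $r\in\ZZ$. So
\eqref{sandwich}, applied to $y^r(p)$, says that in each coordinate
\[
  \min(p)+r\mu_{\min}\ \le\ \deg(p)+r\mu_{\deg}\ \le\ \max(p)+r\mu_{\max}.
\]
Letting $r\to\pm\infty$ we see that $\mu_{\min}=\mu_{\deg}=\mu_{\max}=:\mu$.

The element $p'=y(p)(x^\mu)^{-1}\in J$ therefore has the same $\min$, $\deg$
and $\max$ as $p$. In particular $p'\in Q_N$. Choose $c\in k^\times$ so that
the leading terms of $p'$ and $cp$ agree. Then $p'-cp\in J\cap Q_N$ is zero or
has smaller degree than $p$. By the choice of $p$ it is zero.
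\end{proof}

\begin{proposition}\label{free}
Let $e$ be a non-zero idempotent of $A=\Mat_\ell(Q)$. Assume that the algebra
$B=eAe$, with identity element $e$,
\begin{enumerate}
\item[\rm (a)] has no non-zero element of square zero, and
\item[\rm (b)] is spanned by its units.
\end{enumerate}
Then the right $Q$-module $P=eQ^\ell$ is free of rank one.
\end{proposition}

\begin{proof}
Let $w_0$ be a non-zero row of $e$, so that $w_0e=w_0$. If $v\in P$ and
$w_0v=0$, then the matrix $vw_0$ lies in $B$ and has square zero. By (a) it
vanishes, and so $v=0$. Thus $v\mapsto w_0v$ identifies $P$ with a non-zero
right ideal of $Q$. The units of $B$ act on $P$ by automorphisms. By
Lemma~\ref{eigen} and (b) there is $0\ne p\in P$ such that
\[
   Bp=pS\quad\text{for a subspace $S\subset Q$ spanned by monomials.}
\]

Let $I$ be the left ideal of $Q$ generated by the entries of $p$. It consists
of the elements $wp$, with $w$ a row of length $\ell$ over $Q$. For $v\in P$ we
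have $vwe\in B$ and $v(wp)=(vwe)p$. Hence
\begin{equation}\label{PI}
   PI\subset Bp=pS .
\end{equation}
In particular $pI\subset pS$, that is, $I\subset S$. As $I$ is a non-zero left
ideal, every $\la\in\La$ lies in the support of some element of $I$. This
forces $S=Q$. Consequently $I$ is a two-sided ideal: given $a\in Q$, there is
$b\in B$ with $pa=bp$, and then $(wp)a=(wb)p\in I$.

It remains to divide $p$ by its content. Let $z_1,\dots,z_m$ be the non-zero
$Z$-coordinates of the entries of $p$. They belong to $I$ by \ref{centre}. Let
$d$ be their greatest common divisor in $Z$, and write $p=p_0d$ with
$p_0\in Q^\ell$. Then $p_0\in P$, because $(ep_0-p_0)d=0$.

Let $v\in P$. By \eqref{PI} we can write $vz_j=pa_j$ with $a_j\in Q$. Computing
$vz_1z_j$ in two ways gives $a_1z_j=a_jz_1$. So if $c$ is a $Z$-coordinate of
$a_1$, then $z_1$ divides $cz_j$ for all $j$, and hence divides $cd$. Thus
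$a_1d=az_1$ for some $a\in Q$. Now $vz_1=p_0a_1d=p_0az_1$, whence $v=p_0a$.
This proves $P=p_0Q$, which is free since $Q$ is a domain.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Setting}\label{setting}
Let $f\colon\lsl_{\ell'}(Q')\to\lsl_\ell(Q)$ be as in the Main Theorem, and let
$A=\Mat_\ell(Q)$. For $1\le i\ne j\le\ell'$ we define elements of $A$ by
\[
   h_{ij}=f(E_{ii}-E_{jj}),\qquad e_{ij}=f(E_{ij})f(E_{ji}).
\]
The $h_{ij}$ commute with each other and span $f(\h')$.

\begin{lemma}\label{lie}
The elements $e_{ij}$ and $e_{ji}$ are non-zero orthogonal idempotents, and
$h_{ij}=e_{ij}-e_{ji}$. The algebra $e_{ij}Ae_{ij}$ satisfies {\rm (a)} and
{\rm (b)} of Proposition~{\rm\ref{free}}.
\end{lemma}

\begin{proof}
Put $h=h_{ij}$, and for $a\in Q'$ put $u_a=f(aE_{ij})$ and $v_a=f(aE_{ji})$.
The eigenspaces $A_c=\{x\in A:[h,x]=cx\}$ satisfy $A_cA_d\subset A_{c+d}$. For
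$c\ne0$ we have $A_c\subset[A,A]=\lsl_\ell(Q)$, so $A_c$ is the image under $f$
of the $c$-eigenspace of $\ad(E_{ii}-E_{jj})$. Therefore
\[
  A_2=\{u_a:a\in Q'\},\qquad A_{-2}=\{v_a:a\in Q'\},\qquad A_{\pm4}=0 .
\]
In particular $u_a^2=v_a^2=0$. In any associative algebra, $x^2=0$ implies
$[[x,y],x]=2xyx$. Using this identity both in $\Mat_{\ell'}(Q')$ and in $A$, we
get
\begin{equation}\label{triple}
   u_av_bu_a=u_{aba},\qquad v_au_bv_a=v_{aba}\qquad(a,b\in Q').
\end{equation}
Write $u=u_1$ and $v=v_1$. Then $u^2=v^2=0$, $uvu=u$ and $vuv=v$. Hence
$e=e_{ij}=uv$ and $\bar e=e_{ji}=vu$ are non-zero orthogonal idempotents, and
$h=[u,v]=e-\bar e$.

Decomposing $A$ with respect to the idempotents $e$, $\bar e$ and $1-e-\bar e$
now shows that $A_2=eA\bar e$. Right multiplication by $v$ maps $eA\bar e$
bijectively onto $eAe$, its inverse being right multiplication by $u$. So
\[
   \phi\colon Q'\to eAe,\qquad \phi(a)=u_av,
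\]
is a linear bijection with $\phi(1)=e$. By \eqref{triple},
\[
  \phi(a)\phi(b)\phi(a)=u_a(vu_bv)u_av=u_av_bu_av=\phi(aba).
\]
Taking $b=1$ gives $\phi(a)^2=\phi(a^2)$, and (a) follows because $Q'$ is a
domain. If $a$ is a unit, taking $b=a^{-2}$ gives $\phi(a)\phi(b)\phi(a)=e$, so
$\phi(a)$ is a unit of $eAe$. As $Q'$ is spanned by units, (b) follows.
\end{proof}

\subsection{End of the proof}
By Lemma~\ref{lie} we have $e_{ij}=\frac12(h_{ij}^2+h_{ij})$, so the $e_{ij}$
commute with each other. Let $e_1,\dots,e_m$ be the distinct idempotents among
them. Lemma~\ref{lie} and Proposition~\ref{free} give $e_rQ^\ell=p_rQ$ with
$p_r\ne0$. Thus $e_rAe_r\simeq\operatorname{End}_Q(p_rQ)\simeq Q$ is a domain,
and its idempotent $e_re_s$ is $0$ or $e_r$. By symmetry $e_re_s$ is also $0$
or $e_s$. Hence $e_re_s=0$ for $r\ne s$.

It follows that $p_1,\dots,p_m$ are linearly independent over $Q$, so
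$m\le\ell$ by Lemma~\ref{rank}. On the other hand, each $h_{ij}$ is a
difference of two of the $e_r$, so that
\begin{equation}\label{incl}
  f(\h')\subset\Big\{\sum_{r=1}^m s_re_r : s_r\in k,\ \sum_{r=1}^m s_r=0\Big\}.
\end{equation}
The two sides have dimensions $\ell'-1$ and $m-1$. Therefore
$\ell'\le m\le\ell$. The same argument for $f^{-1}$ gives $\ell\le\ell'$. So
$\ell'=m=\ell$, and \eqref{incl} is an equality.

Finally, $e_1+\dots+e_\ell=1$. Otherwise a non-zero column of
$1-\sum_re_r$, together with $p_1,\dots,p_\ell$, would give $\ell+1$ linearly
independent elements of $Q^\ell$, contrary to Lemma~\ref{rank}. Hence
$p_1,\dots,p_\ell$ is a basis of $Q^\ell$, and the matrix $g$ with these
columns lies in $\GL_\ell(Q)$. It satisfies $e_rg=gE_{rr}$ for all $r$. The
equality in \eqref{incl} now reads
\[
   f(\h')=g\,\h\,g^{-1}.
\]
Conjugation by $g$ preserves $[A,A]$, and so is an automorphism of
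$\lsl_\ell(Q)$. \qed

\end{document}
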